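\documentclass[11pt,a4paper]{article}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\vspan}{\operatorname{span}}

\title{Approximation of orthogonal nets by Dupin cyclides.\\
Sharp orders of convergence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

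\maketitle

\begin{abstract}
Every smooth $m$-dimensional orthogonal net in $\R^N$ on a compact box is shown
to be approximated by cyclidic nets of mesh size $\eps$ with error $O(\eps^2)$,
together with its frames and all difference quotients. This includes orthogonal
coordinate systems, for which only first order was known. For $m<N$, and in
particular for curvature line parametrized surfaces, the distance of the
cyclidic net from the smooth submanifold is $M\eps^3+O(\eps^4)$ with an explicit
constant $M$. Umbilic points are allowed. We prove that the order $\eps^2$ cannot
be improved in general, and that no cyclidic nets of this order on the same grids
have a smaller constant $M$. The construction rests on a description of cyclidic
cells by commuting polynomial vector fields.
\end{abstract}

\section{Introduction}

A discretization of a class of smooth geometries raises a quantitative question:
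how well can a given smooth object be approximated at a given mesh size? This
paper studies the question for the \emph{cyclidic nets} of Bobenko and
Huhnen-Venedey \cite{BH}.

In two dimensions such a net is a $C^1$-surface assembled from pieces of Dupin
cyclides, which meet along circular curvature lines. In three dimensions the
pieces bound cubes, and the cubes carry piecewise smooth orthogonal coordinates.
The vertices always form a circular net. The approximation results known to us
are the following, where $\eps$ is the mesh size.
\begin{itemize}
\item Bobenko, Matthes and Suris \cite{BMS} approximate smooth orthogonal nets of
any dimension by \emph{circular nets}. On a sufficiently small box the error is
$O(\eps)$, for the vertices and all their difference quotients.
\item Bobenko and Tsarev \cite{BT} obtain the error $O(\eps^2)$ for the vertices
of \emph{circular nets inscribed in a surface} in $\R^3$, away from umbilics.
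\item The convergence theorem for \emph{cyclidic nets} \cite[Thm.~3.12]{BH} is
deduced from \cite{BMS}. It states that curvature line parametrized surfaces and
triply orthogonal systems in $\R^3$, with their frames, are limits of cyclidic
nets. It gives no rate.
\end{itemize}
Later work has treated projective generalizations \cite{BHR,BPR}, and the
geometry, parametrization and singularities of a single cyclidic cube
\cite{Sz,MHK,MK}. In geometric design, cyclide splines are fitted to surfaces by
numerical optimization \cite{Bo}. For plane curves it is known that arc splines
approximate with order three \cite{MW}. For nets the pieces must also close up
around every face of the lattice, and we know of no corresponding result.

Our main result is Theorem~\ref{thm:main}. For an orthogonal net $f$ of any
dimension and codimension it provides cyclidic nets that converge with order
$\eps^2$ on the whole parameter box, together with their frames and all difference
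quotients. In positive codimension it shows that the error of order $\eps^2$ is
purely tangential, and it gives the leading term of the normal error. For a
surface in $\R^3$ with metric $h_1^2du_1^2+h_2^2du_2^2$ and principal curvatures
$\kappa_1,\kappa_2$, the largest distance of the cyclidic net from the surface is
\begin{equation}\label{eq:intro}
\frac{\eps^3}{72\sqrt3}\,
\max\bigl(h_1^2|\partial_1\kappa_1|+h_2^2|\partial_2\kappa_2|\bigr)+O(\eps^4).
\end{equation}
The vertices do not lie exactly on the surface, as those of \cite{BT} do, but
their distance from it is $O(\eps^4)$.

The second part of the paper concerns optimality. Theorem~\ref{thm:constant}
shows that the leading term of \eqref{eq:intro}, and its analog in any dimension,
is the smallest possible one among all nets of circular arcs on the same grid that
are $O(\eps^2)$-close to $f$, even if these are allowed to have kinks.
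Theorem~\ref{thm:vertices} shows that the order $\eps^2$ cannot be exceeded, even
at the vertices alone, once a Laplace invariant is non-zero at a non-umbilic
point.

The method is analytic. Orthogonal nets with circular coordinate lines go back to
Darboux \cite{Da}, and completely integrable systems for holonomic Dupin
submanifolds appear in \cite{DFT}. We obtain such nets as orbits of $m$ commuting
polynomial vector fields. An arbitrary orthogonal net satisfies a part of the same
equations. This part is a variant of the hyperbolic form of the Lam\'e system found
in \cite{BMS}, from which we also take the use of a discrete Goursat problem with a
Gronwall estimate. Correcting the smooth solution before applying such an estimate
is an idea of Strang \cite{St}. The main new point is that one explicit local
correction makes neighboring osculating cells fit up to $O(\eps^5)$ in all
directions at once, and that it moves the cells tangentially. The classical facts
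on orthogonal nets that we need are collected in Appendix~\ref{sec:lame}.

\paragraph{Notations.}
Throughout, $2\le m\le N$. The indices $i,j,k$ run from $1$ to $m$, and $\nu$ runs
from $1$ to $N$. Lower indices never denote lattice shifts. We write $\e_\nu$ for
the standard basis vectors, $\one=(1,\dots,1)\in\R^m$, and
$a\wedge b=ab^T-ba^T$. Straight lines count as circles, and smooth means
$C^\infty$ up to the boundary. After an affine change of each parameter, any
compact box becomes $Q=[0,1]^m$. For $1/\eps\in\mathbb N$ we put
\[
Q^\eps=Q\cap(\eps\Z)^m,\qquad
\delta_iy(u)=\frac{y(u+\eps\e_i)-y(u)}{\eps},\qquad
\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_m^{\alpha_m}.
\]
The \emph{cells} are the cubes $u+[0,\eps]^m\subset Q$ with $u\in Q^\eps$.
Constants may depend on the given smooth net and on the order of a difference
quotient, but not on $\eps$ or on the point considered.

\section{Orthogonal nets and Dupin flows}

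\subsection{Orthogonal nets}

\begin{definition}[Orthogonal net]
An \emph{orthogonal net} is a smooth immersion $f$ of a box in $\R^m$ into $\R^N$
such that for $i\ne j$
\[
\langle\partial_if,\partial_jf\rangle=0,\qquad
\partial_i\partial_jf\in\vspan(\partial_if,\partial_jf).
\]
An \emph{adapted frame} is a smooth map $B=(t_1,\dots,t_N)$ into $O(N)$ with
\begin{equation}\label{eq:frame}
\partial_if=h_it_i,\quad h_i>0,\qquad
\partial_it_\nu=\beta_{\nu i}t_i\quad(\nu\ne i).
\end{equation}
\end{definition}

For $m=2$, $N=3$ these are the curvature line parametrized surfaces, and for $m=N$
the orthogonal coordinate systems. An adapted frame always exists, and for
$i\ne j$ and $\nu\ne i,j$ one has the Lam\'e equations
(cf.~Appendix~\ref{sec:lame})
\begin{equation}\label{eq:lame}
\partial_ih_j=\beta_{ij}h_i,\qquad
\partial_i\beta_{\nu j}=\beta_{ij}\beta_{\nu i},\qquad
\partial_i\beta_{ij}+\partial_j\beta_{ji}
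+\sum_{\nu\ne i,j}\beta_{\nu i}\beta_{\nu j}=0.
\end{equation}
Let $\beta_i\in\R^N$ be the column with entries $\beta_{\nu i}$, and put
\[
A_i=\e_i\wedge\beta_i .
\]
This skew matrix does not involve the entry $\beta_{ii}$, which is undefined so
far. The frame equations read $\partial_iB=BA_i$.

\subsection{Description of cyclidic cells by commuting flows}

We now regard these quantities as independent variables. Let $\cZ$ be the vector
space of tuples
\[
(x,B,h,\beta,\gamma)\in
\R^N\times\R^{N\times N}\times\R^m\times\R^{N\times m}\times\mathfrak{so}(m).
\]
The diagonal entries $\beta_{ii}$ are included. In calculations we replace
$\gamma$ by the matrix $g=\gamma+\frac12\beta^T\beta$, which is subject only to
\begin{equation}\label{eq:constraint}
g_{jk}+g_{kj}=\langle\beta_j,\beta_k\rangle .
\end{equation}

\begin{definition}[Dupin flows]
The vector fields $D_1,\dots,D_m$ on $\cZ$ are given, for all $i,j,k$, by
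\begin{equation}\label{eq:flows}
\begin{gathered}
D_ix=h_iB\e_i,\qquad D_iB=BA_i,\\
D_ih_j=\beta_{ij}h_i,\qquad
D_i\beta_j=\beta_{ij}\beta_i-g_{ij}\e_i,\qquad
D_ig_{kj}=\beta_{ij}g_{ki}.
\end{gathered}
\end{equation}
We write $F_i:\cZ\to\cZ$ for $D_i$ viewed as a polynomial map, $F_i'$ and $F_i''$
for its derivatives, and $\Phi_i^s$ for its local flow.
\end{definition}

The definition is compatible with \eqref{eq:constraint}, because
\[
D_i\langle\beta_j,\beta_k\rangle
=\beta_{ij}\bigl(\langle\beta_i,\beta_k\rangle-g_{ik}\bigr)
+\beta_{ik}\bigl(\langle\beta_i,\beta_j\rangle-g_{ij}\bigr)
=\beta_{ij}g_{ki}+\beta_{ik}g_{ji}.
\]
Since $A_i$ is skew, the flows preserve $BB^T$.

\begin{proposition}\label{prop:commute}
The vector fields $D_1,\dots,D_m$ commute.
\end{proposition}

\begin{proof}
Let $i\ne k$. Put $P_j=(h_j,(g_{1j},\dots,g_{mj}),\beta_j)$. The second line of
\eqref{eq:flows} says that $D_iP_j=\beta_{ij}P_i-g_{ij}(0,0,\e_i)$. From
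$D_k\beta_{ij}=\beta_{kj}\beta_{ik}$ and $D_kg_{ij}=\beta_{kj}g_{ik}$ we get
\[
D_kD_iP_j=\beta_{kj}D_iP_k+\beta_{ij}D_kP_i ,
\]
which is symmetric in $i$ and $k$. So is
\begin{equation}\label{eq:mixed}
D_kD_ix=\beta_{ki}h_kB\e_i+\beta_{ik}h_iB\e_k .
\end{equation}
Finally, $(D_iD_k-D_kD_i)B=B(D_iA_k-D_kA_i+[A_i,A_k])$, where
\begin{align*}
D_iA_k&=\e_k\wedge(\beta_{ik}\beta_i-g_{ik}\e_i),\\
[A_i,A_k]&=\beta_{ki}\,\e_i\wedge\beta_k
+\e_k\wedge\bigl(\langle\beta_i,\beta_k\rangle\e_i-\beta_{ik}\beta_i\bigr).
\end{align*}
Hence $D_iA_k-D_kA_i+[A_i,A_k]
=(g_{ik}+g_{ki}-\langle\beta_i,\beta_k\rangle)\,\e_i\wedge\e_k=0$.
\end{proof}

For small $s\in\R^m$ we write $\Phi^s=\Phi_1^{s_1}\circ\dots\circ\Phi_m^{s_m}$.

\begin{proposition}[Geometry of the orbits]\label{prop:orbits}
Let $Y\in\cZ$ have $B\in O(N)$ and all $h_i>0$. On a small box around $s=0$, whose
size is locally uniform in $Y$, the following holds.
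\begin{enumerate}[i)]
\item The $x$-component of $\Phi^sY$ is an embedded orthogonal net with adapted
frame $B$, and its coordinate lines are circular arcs.
\item Let $(x,B)$ and $(x',B')$ be the values at two points of an $i$-th coordinate
line. The reflection in the perpendicular bisector of $[x,x']$ takes $t_i$ to
$-t_i'$, and $t_\nu$ to $t_\nu'$ for $\nu\ne i$.
\item The vertices of every coordinate rectangle form a convex quadrilateral
inscribed in a circle.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{i), ii)} By \eqref{eq:flows} and \eqref{eq:mixed} we have an orthogonal net
with an adapted frame. It is embedded if the box is small. Since
$D_ih_i=\beta_{ii}h_i$ and $D_iA_i=\beta_{ii}A_i$, the matrix $A_i/h_i$ is constant
along an $i$-th coordinate line. In terms of arc length $r$ the frame is therefore
$B(0)\exp(rA_i/h_i)$. This is a uniform rotation in a fixed 2-plane containing the
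tangent $t_i$, and it fixes the orthogonal complement of that plane. So the line is
a circular arc, and ii) is its reflection symmetry.

\textit{iii)} Compose the affine reflections of ii) along the two edge paths from
one vertex to the opposite vertex. The two compositions agree on a point and on an
$N$-frame, so they are equal. In a small box each edge is almost parallel to the
corresponding $t_i$, hence adjacent mirrors are not parallel. The fixed set of
either composition is then the intersection of its two mirrors. Thus all four
mirrors contain one affine subspace of codimension two, and the vertices lie on a
circle with this axis. Convexity follows from the directions of the edges.
\end{proof}

\paragraph{Types of coordinates.}
To each coordinate of $\cZ$ we assign a \emph{type} $\sigma\subset\{1,\dots,m\}$.
The entries of $x$ and $B$ have type $\emptyset$. The coordinate $h_j$ and the
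entries of $\beta_j$ have type $\{j\}$, and $\gamma_{jk}$, $j<k$, has type
$\{j,k\}$. Let $\pi_i:\cZ\to\cZ$ be the linear projection that sets to zero all
coordinates whose type contains $i$. Then $\pi=\pi_1\cdots\pi_m$ is the projection
onto $(x,B)$.

\begin{lemma}\label{lem:grading}
\begin{enumerate}[i)]
\item For $k\ne i$, the vector $\pi_iF_k(Y)$ depends only on $\pi_iY$. In particular
$\pi_iF_k'V=0$ and $\pi_iF_k''(V,\cdot)=0$ for $V\in\ker\pi_i$. If $s_i=0$, then
$\pi_i\Phi^sY$ is a smooth function of $s$ and $\pi_iY$.
\item For all $i,k$, equal or not, $\pi_iF_i''(V,V)=0$ for $V\in\ker\pi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a coordinate of type $\sigma$ the degree $\sum_{j\in\sigma}\e_j\in\Z^m$. Then
$g_{jk}$ is homogeneous of degree $\e_j+\e_k$, also for $j=k$. By \eqref{eq:flows},
$D_k$ raises degrees by $\e_k$. Let $U$ be a coordinate whose type does not contain
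$i$. For $k\ne i$ the $i$-th entry of the degree of $D_kU$ is zero, so $D_kU$
involves no coordinate whose type contains $i$. This gives i). All entries of the
degree of $D_iU$ are at most one. So each monomial of $D_iU$ has at most one factor
whose type contains $k$, which gives ii).
\end{proof}

\subsection{Osculating cells of an orthogonal net}

An arbitrary orthogonal net satisfies those equations of \eqref{eq:flows} in which
a coordinate is differentiated in a direction outside its type.

\begin{proposition}[Lift of an orthogonal net]\label{prop:lift}
Let $f:Q\to\R^N$ be an orthogonal net with adapted frame $B$. The data
\eqref{eq:frame} extend to a smooth map $Z=(f,B,h,\beta,\gamma):Q\to\cZ$ such that
\[
R_i:=\partial_iZ-F_i(Z)\in\ker\pi_i\qquad\text{for all }i .
\]
\end{proposition}

\begin{proof}
For distinct $i,j,k$, the Lam\'e equations show that
\[
\partial_k(\beta_{ij}\beta_{ji})
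=\beta_{kj}\beta_{ik}\beta_{ji}+\beta_{ij}\beta_{ki}\beta_{jk}
\]
is symmetric in $i$ and $k$. So there is a smooth function $\beta_{jj}$, vanishing
on the $j$-th axis, with $\partial_i\beta_{jj}=\beta_{ij}\beta_{ji}$ for all
$i\ne j$. Put
\[
g_{ij}=\beta_{ii}\beta_{ij}-\partial_i\beta_{ij}\quad(i\ne j),\qquad
g_{jj}=\tfrac12|\beta_j|^2 .
\]
The third Lam\'e equation is then \eqref{eq:constraint}. The required equations for
$f$, $B$, $h_j$ and $\beta_j$ hold by \eqref{eq:frame}, \eqref{eq:lame} and these
definitions. For distinct $i,j,k$ we finally have
\[
\partial_ig_{kj}
=\beta_{ik}\beta_{ki}\beta_{kj}+\beta_{kk}\beta_{ij}\beta_{ki}
-\partial_k(\beta_{ij}\beta_{ki})
=\beta_{ij}(\beta_{kk}\beta_{ki}-\partial_k\beta_{ki})=\beta_{ij}g_{ki}.
\qedhere
\]
\end{proof}

We call the orbit through $Z(u)$ the \emph{osculating cell} at $u$. To improve the
fit of neighboring cells, we replace $Z$ by $Z+\eps^2W$, where
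\begin{equation}\label{eq:W}
W=-\frac1{24}\sum_kL_kR_k,\qquad L_kV:=\partial_kV-F_k'(Z)V .
\end{equation}
Since $\pi R_k=0$, the $(x,B)$-component of $W$ is read off from \eqref{eq:flows}.
With $\rho_k=\partial_k\log h_k-\beta_{kk}$ one has
\begin{equation}\label{eq:piW}
\begin{aligned}
\pi W&=\frac1{24}\sum_k\pi F_k'R_k,\\
\pi F_k'R_k&=\bigl((\partial_kh_k-\beta_{kk}h_k)t_k,\;
B(\partial_kA_k-\beta_{kk}A_k)\bigr)\\
&=\rho_k\,\partial_k(f,B)+\bigl(0,\;h_kB\,\partial_k(A_k/h_k)\bigr).
\end{aligned}
\end{equation}
In particular the $x$-component of $W$ is tangent to $f$, and its $B$-component is
$B$ times a skew matrix.

\begin{lemma}[Fit of neighboring cells]\label{lem:fit}
If $p_\pm=p\pm\frac\eps2\e_i$ lie in $Q$, then
\[
\pi_i\Phi_i^{-\eps/2}\bigl((Z+\eps^2W)(p_+)\bigr)
-\pi_i\Phi_i^{\eps/2}\bigl((Z+\eps^2W)(p_-)\bigr)=O(\eps^5).
\]
\end{lemma}

\begin{proof}
\noindent\textbf{An identity for $W$.}
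Proposition~\ref{prop:commute} says that $F_k'F_i=F_i'F_k$ on $\cZ$.
Differentiation in a direction $V$ gives
\[
(F_i'F_k'-F_k'F_i')V=F_k''(F_i,V)-F_i''(F_k,V).
\]
Using these two relations and $\partial_iZ=F_i+R_i$, we find
\begin{align*}
\partial_iR_k-\partial_kR_i&=F_i'\partial_kZ-F_k'\partial_iZ=F_i'R_k-F_k'R_i,\\
[L_i,L_k]V&=F_i''(\partial_kZ,V)-F_k''(\partial_iZ,V)+(F_i'F_k'-F_k'F_i')V\\
&=F_i''(R_k,V)-F_k''(R_i,V).
\end{align*}
The first equation means $L_iR_k=L_kR_i$. Therefore
\[
L_iL_kR_k=L_kL_kR_i+F_i''(R_k,R_k)-F_k''(R_i,R_k).
\]
Let $k\ne i$. By Lemma~\ref{lem:grading}~i), the operator $L_k$ preserves functions
with values in $\ker\pi_i$, and $\pi_i$ annihilates the first and third terms on the
right. By Lemma~\ref{lem:grading}~ii) it annihilates the second. Hence
\begin{equation}\label{eq:key}
\pi_iL_iW=-\tfrac1{24}\,\pi_iL_i^2R_i .
\end{equation}

\noindent\textbf{Taylor expansion.}
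Put $\Psi(s,\eta)=\Phi_i^{-s}\bigl((Z+\eta W)(p+s\e_i)\bigr)$. We have to estimate
the image under $\pi_i$ of
\begin{equation}\label{eq:odd}
\Psi(\tfrac\eps2,\eps^2)-\Psi(-\tfrac\eps2,\eps^2)
=\eps\Psi_s+\eps^3\bigl(\tfrac1{24}\Psi_{sss}+\Psi_{s\eta}\bigr)+O(\eps^5),
\end{equation}
where the derivatives are taken at $(0,0)$. A flow preserves its own vector field.
So with $Y=(Z+\eta W)(p+s\e_i)$ we have
\[
\partial_s\Psi(s,\eta)=d\Phi_i^{-s}(Y)\bigl(\partial_sY-F_i(Y)\bigr).
\]
This gives $\Psi_s=R_i$ and $\Psi_{s\eta}=L_iW$. Next we differentiate
$\Phi_i^{-s}=\mathrm{id}-sF_i+\frac{s^2}2F_i'F_i+O(s^3)$ and insert
$Z(p+s\e_i)=Z+s(F_i+R_i)+O(s^2)$. The result is
\[
d\Phi_i^{-s}\bigl(Z(p+s\e_i)\bigr)
=I-sF_i'+\tfrac{s^2}2\bigl(F_i'F_i'-F_i''(F_i+2R_i,\cdot)\bigr)+O(s^3),
\]
with coefficients evaluated at $p$. Consequently
\begin{align*}
\Psi_{sss}&=\partial_i^2R_i-2F_i'\partial_iR_i+F_i'F_i'R_i-F_i''(F_i+2R_i,R_i)\\
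&=L_i^2R_i-F_i''(R_i,R_i).
\end{align*}
Now $\pi_iR_i=0$, and $\pi_iF_i''(R_i,R_i)=0$ by Lemma~\ref{lem:grading}~ii).
Together with \eqref{eq:key}, this shows that $\pi_i$ annihilates the terms of order
$\eps$ and $\eps^3$ in \eqref{eq:odd}.
\end{proof}

\section{Cyclidic nets}

\subsection{Definition of parametrized cyclidic nets}

A lattice map is a \emph{circular net} if the vertices of each elementary
quadrilateral are concircular. By \cite[Def.~3.3]{BH}, a \emph{cyclidic net} is a
circular net with embedded quadrilaterals and with orthonormal frames
$(t_1,\dots,t_m)$ at the vertices, which are related along each edge as in
Proposition~\ref{prop:orbits}~ii). To compare it with a smooth net between the
vertices, we fill in the cells.

\begin{definition}[Parametrized cyclidic net]\label{def:net}
A \emph{parametrized cyclidic net} of mesh size $\eps$ is a continuous map
$(f_\eps,B_\eps):Q\to\R^N\times O(N)$ such that
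\begin{enumerate}[i)]
\item on each cell, $f_\eps$ is an embedded orthogonal net with adapted frame
$B_\eps$, and its coordinate lines are circular arcs;
\item on $Q^\eps$, the map $f_\eps$ and the first $m$ columns of $B_\eps$ form a
cyclidic net.
\end{enumerate}
\end{definition}

\paragraph{Relation to cyclidic patches.}
This filling is the one used in \cite{BH}. Indeed, let $y$ be a 2-dimensional
coordinate surface of a cell, and let $\hat y=(1,y,|y|^2)$. Then
$\partial_1\partial_2\hat y$ is a combination of $\partial_1\hat y$ and
$\partial_2\hat y$. Since the coordinate lines are circles, $\partial_i^3\hat y$ is a
combination of $\hat y,\partial_i\hat y,\partial_i^2\hat y$. So $\hat y$ stays in a
fixed space of dimension at most five, and after a M\"obius transformation $y$ lies
in $\R^3$. There each principal curvature is constant along its own circle, by
Joachimsthal's theorem. The Codazzi equations then become linear homogeneous
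differential equations for $\kappa_1-\kappa_2$. Thus $y$ is either free of umbilics
and part of a Dupin cyclide, or an orthogonal net of circles on a sphere. These are
the generic and the spherical patches of \cite{BH}, and such a patch is determined by
its vertices and one frame \cite[Thm.~2.14]{BH}. For $m=N=3$ the cells are
non-singular cyclidic cubes. Their coordinate surfaces are the unique intermediate
patches of \cite[Thm.~3.9]{BH}.

\subsection{Construction from a smooth net}

Fix an orthogonal net $f:Q\to\R^N$ and a lift $Z$ as in
Proposition~\ref{prop:lift}. Extend $Z$ and $W$ to smooth maps on a neighborhood of
$Q$; no equations are required outside $Q$. The corrected osculating cell at the
center of $u+[0,\eps]^m$ takes at the corner $u$ the value
\[
\wt Y(u)=\Phi^{-\eps\one/2}\bigl((Z+\eps^2W)(u+\tfrac\eps2\one)\bigr).
\]
This is a smooth function of $(u,\eps)$, also at $\eps=0$. We claim that for
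$u\in Q$
\begin{equation}\label{eq:residual}
\pi_i\wt Y(u+\eps\e_i)-\pi_i\Phi_i^\eps\wt Y(u)=\eps^5r_i(u,\eps)
\end{equation}
with smooth functions $r_i$. The two terms on the left arise from those in
Lemma~\ref{lem:fit} by applying $\pi_i\Phi^{-\eps(\one-\e_i)/2}$. By
Lemma~\ref{lem:grading}~i), their difference is $O(\eps^5)$ for every interior point
$u$. So its Taylor coefficients in $\eps$ up to order four vanish in the interior,
and by continuity on $Q$. This proves \eqref{eq:residual}.

\begin{proposition}[Exactly fitting cells]\label{prop:stability}
For small $\eps$ there is a map $Y:Q^\eps\to\cZ$ such that the $B$-component of
$Y(0)$ is orthogonal,
\begin{equation}\label{eq:matching}
\pi_iY(u+\eps\e_i)=\pi_i\Phi_i^\eps Y(u)
\end{equation}
on all edges of $Q^\eps$, and $\delta^\alpha(Y-\wt Y)=O(\eps^4)$ for every
multi-index $\alpha\ge0$.
\end{proposition}

\begin{proof}
\noindent\textbf{The recursion.}
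By \eqref{eq:piW}, and because the flows preserve $BB^T$, the $B$-component of
$\wt Y(0)$ satisfies $BB^T=I+O(\eps^4)$. We obtain $Y(0)$ from $\wt Y(0)$ by replacing
this component with the nearest orthogonal matrix.

We continue by induction on the level $(u_1+\dots+u_m)/\eps$. Let $u\ne0$, and let
$U$ be a coordinate of type $\sigma$. If $u_i=0$ for all $i\notin\sigma$, put
$U(Y(u))=U(\wt Y(u))$. Otherwise choose $i\notin\sigma$ with $u_i>0$ and put
\[
U(Y(u))=U\bigl(\Phi_i^\eps Y(u-\eps\e_i)\bigr).
\]
Suppose $j\ne i$ is another admissible choice. By \eqref{eq:matching} on the
previous level and Lemma~\ref{lem:grading}~i), the right side equals
$U(\Phi_i^\eps\Phi_j^\eps Y(u-\eps\e_i-\eps\e_j))$, which is symmetric in $i$ and $j$.
So the choice does not matter, and \eqref{eq:matching} holds on the new level. For
small $\eps$ the recursion is defined as long as $E=Y-\wt Y$ satisfies $|E|\le1$. In
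this proof $|\cdot|$ is the maximum norm.

\noindent\textbf{The estimate for $\alpha=0$.}
The map $(\Phi_i^\eps Y-Y)/\eps$ is smooth in $(Y,\eps)$. Subtracting
\eqref{eq:residual} from \eqref{eq:matching} therefore gives
\begin{equation}\label{eq:error}
\pi_i\delta_iE=T_iE-\eps^4r_i,
\end{equation}
where the matrix $T_i$ is a smooth function of $(u,\eps,E(u))$. Let $d_n$ be the
maximum of $|E|$ on the levels up to $n$. At a point $u\ne0$, each coordinate of $E$
either vanishes or is obtained from the previous level by \eqref{eq:error}. Hence
\[
d_0\le C\eps^4,\qquad d_{n+1}\le(1+C\eps)d_n+C\eps^5\quad\text{while }d_n\le1 .
\]
Since $n\le m/\eps$, we get $d_n=O(\eps^4)$, and the recursion reaches all of
$Q^\eps$.

\noindent\textbf{Higher differences.}
Let $l\ge1$, and suppose that the difference quotients of $E$ of order less than $l$
are $O(\eps^4)$. Those of order $l$ are then $O(\eps^3)$. So the lattice functions
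$T_i$ and $r_i$ have bounded difference quotients up to order $l$. Now let $d_n$ be
the maximum of $|\delta^\alpha E(u)|$ over $|\alpha|=l$ and over all $u$ of level at
most $n$ with $u+\eps\alpha\in Q$. For a coordinate $U$ of type $\sigma$ there are
three cases.
\begin{itemize}
\item If $\alpha_i>0$ for some $i\notin\sigma$, we apply $\delta^{\alpha-\e_i}$ to
\eqref{eq:error} and get $U(\delta^\alpha E(u))=O(\eps^4)$.
\item If $\alpha_i=u_i=0$ for all $i\notin\sigma$, then $\sigma\ne\emptyset$, and
$U(\delta^\alpha E(u))=0$ by construction.
\item Otherwise $u_i>0$ for some $i\notin\sigma$. We apply $\delta^\alpha$ to
\eqref{eq:error} at $u'=u-\eps\e_i$. The discrete Leibniz rule gives
$|U(\delta_i\delta^\alpha E(u'))|\le C|\delta^\alpha E(u')|+C\eps^4$.
\end{itemize}
Thus $d_0\le C\eps^4$ and $d_{n+1}\le\max\{C\eps^4,(1+C\eps)d_n+C\eps^5\}$. Again
$d_n=O(\eps^4)$.
\end{proof}

\subsection{Convergence of cyclidic nets}

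For $m<N$ we measure the distance from the smooth net in normal coordinates. Extend
$f$ smoothly beyond $Q$, and extend $B$ as an orthogonal matrix whose last $N-m$
columns are normal to $f$. A point $y$ near $f(u)$ can be written uniquely as
\begin{equation}\label{eq:normal}
y=f(\varphi)+\sum_{\nu>m}w_\nu\,t_\nu(\varphi),
\end{equation}
with $\varphi$ near $u$ and $w=(w_\nu)\in\R^{N-m}$ small. Both depend smoothly on $y$,
and $|w(y)|$ is the distance of $y$ from the sheet of $f$ through $f(u)$. The
principal curvatures are $\kappa_{\nu k}=-\beta_{\nu k}/h_k$ for $\nu>m$. We collect
them in vectors $\kappa_k\in\R^{N-m}$ and put
\[
v_k=h_k^2\,\partial_k\kappa_k,\qquad
b(\theta)=\frac{\theta-4\theta^3}{24},\qquad
M(f)=\frac1{72\sqrt3}\,\max_{Q}\,\max_{\pm}\,|\pm v_1\pm\dots\pm v_m| .
\]
On $[-\frac12,\frac12]$ the function $b$ has the extreme values $\pm1/(72\sqrt3)$,
attained at $\theta=\pm1/(2\sqrt3)$. By convexity of the norm,
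\begin{equation}\label{eq:M}
M(f)=\max\Bigl\{\Bigl|\sum_kb(\theta_k)v_k(u)\Bigr|\;:\;
u\in Q,\ \theta\in[-\tfrac12,\tfrac12]^m\Bigr\}.
\end{equation}

\begin{theorem}[Convergence]\label{thm:main}
Let $f:Q\to\R^N$ be an orthogonal net with adapted frame $B$. For all sufficiently
small $\eps$ there is a parametrized cyclidic net $(f_\eps,B_\eps)$ on $Q$ with the
following properties.
\begin{enumerate}[i)]
\item On all of $Q$,
\[
|f_\eps-f|+|B_\eps-B|=O(\eps^2).
\]
On $Q^\eps$ the same estimate holds for $\delta^\alpha(f_\eps-f)$ and
$\delta^\alpha(B_\eps-B)$, for every $\alpha$. The curvature vectors of the coordinate
lines of $f_\eps$ and $f$ differ by $O(\eps)$.
\item If $f$ is injective, then $f_\eps$ is a bi-Lipschitz embedding.
\item Let $m<N$. On the cell with center $c$, for $\theta\in[-\frac12,\frac12]^m$,
\begin{equation}\label{eq:profile}
w\bigl(f_\eps(c+\eps\theta)\bigr)=\eps^3\sum_kb(\theta_k)\,v_k(c)+O(\eps^4).
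\end{equation}
In particular $w\circ f_\eps=O(\eps^4)$ at the vertices, and
\[
\max_Q|w\circ f_\eps|=M(f)\,\eps^3+O(\eps^4).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Y$ from Proposition~\ref{prop:stability}. On the cell $u+[0,\eps]^m$ put
\[
Z_\eps(u+s)=\Phi^sY(u),\qquad (f_\eps,B_\eps)=\pi Z_\eps .
\]
By \eqref{eq:matching} and Lemma~\ref{lem:grading}~i), two cells that are adjacent in
direction $i$ give the same values of $\pi_iZ_\eps$ on their common facet. So
$(f_\eps,B_\eps)$ is continuous, and for the same reason it equals $\pi Y$ on
$Q^\eps$. The matrix $B_\eps B_\eps^T$ is constant on cells, hence equal to $I$. On the
cell with center $c$ we have
\begin{equation}\label{eq:cell}
Z_\eps(c+s)=\Phi^s\bigl(Z(c)+\eps^2W(c)\bigr)+O(\eps^4).
\end{equation}
In particular $Z_\eps=Z+O(\eps)$, so the components $h_i^\eps$ of $Z_\eps$ are positive
and bounded away from zero. By Proposition~\ref{prop:orbits}, $(f_\eps,B_\eps)$ is a
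parametrized cyclidic net.

\textit{i)} We have $\partial_j\partial_kZ=F_k'F_j+F_k'R_j+\partial_jR_k$. Taylor
expansion at $c$ gives
\[
\Phi^sZ(c)-Z(c+s)=-\sum_ks_kR_k
-\frac12\sum_{j,k}s_js_k\bigl(F_k'R_j+\partial_jR_k\bigr)+O(|s|^3).
\]
Here $\pi R_k=0$, and $\pi F_k'R_j=0$ for $j\ne k$ by Lemma~\ref{lem:grading}~i). With
\eqref{eq:piW} and \eqref{eq:cell} it follows that
\begin{equation}\label{eq:expansion}
(f_\eps,B_\eps)(c+s)=(f,B)(c+s)+\sum_kq_k\,(\pi F_k'R_k)(c)+O(\eps^3),
\end{equation}
where $q_k=\eps^2/24-s_k^2/2$. At $s=0$ the remainder is $O(\eps^4)$. This proves the
first estimate.

The smooth function $\pi\wt Y-(f,B)$ of $(u,\eps)$ vanishes at $\eps=0$. So does its
$\eps$-derivative $\frac12\sum_k\pi R_k$. Hence it is $\eps^2$ times a smooth function,
and the estimate for difference quotients follows from
Proposition~\ref{prop:stability}. The curvature vector of an $i$-th coordinate line
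is $BA_i\e_i/h_i$, so the last claim follows from $Z_\eps=Z+O(\eps)$.

\textit{ii)} An injective immersion of $Q$ is bi-Lipschitz. The map $f_\eps-f$ is
continuous, and on each cell its derivative is $O(\eps)$. So its Lipschitz constant is
$O(\eps)$.

\textit{iii)} Let $\varphi$ and $w$ denote the normal coordinates of $f_\eps(c+s)$. They
are smooth functions of $s$ with bounded first derivatives. By \eqref{eq:piW}, the
$x$-component of \eqref{eq:expansion} says that
\[
f_\eps(c+s)=f\Bigl(c+s+\sum_kq_k\rho_k(c)\e_k\Bigr)+O(\eps^3),
\]
with remainder $O(\eps^4)$ at $s=0$. Therefore
\[
\varphi=c+s+\sum_kq_k\rho_k(c)\e_k+O(\eps^3),\qquad
w=O(\eps^3),\qquad w|_{s=0}=O(\eps^4).
\]
Again by \eqref{eq:piW}, the $B$-component of \eqref{eq:expansion} becomes
\[
B(\varphi)^TB_\eps(c+s)=I+\sum_jq_j\bigl(h_j\,\partial_j(A_j/h_j)\bigr)(c)+O(\eps^3).
\]
For $\nu>m$, the $(\nu,k)$-entry of $A_j/h_j$ is $\kappa_{\nu k}$ if $j=k$, and zero
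otherwise. Now differentiate \eqref{eq:normal} with respect to $s_k$ and take the
scalar product with $t_\nu(\varphi)$. Since $w=O(\eps^3)$, this yields
\[
\partial_kw_\nu=h_k^\eps\,\langle t_\nu(\varphi),B_\eps\e_k\rangle+O(\eps^3)
=q_k\,(h_k^2\,\partial_k\kappa_{\nu k})(c)+O(\eps^3).
\]
We integrate from $s=0$ and use $\int_0^{\eps\theta_k}q_k\,ds_k=\eps^3b(\theta_k)$. This
gives \eqref{eq:profile}. The remaining claims follow from $b(\pm\frac12)=0$ and
\eqref{eq:M}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Part i) can be written as
$\delta^\alpha f_\eps(u)=\partial^\alpha f(u+\frac\eps2\alpha)+O(\eps^2)$, and likewise
for the frames.
\item The foot point map $\varphi\circ f_\eps$ is continuous and $O(\eps^2)$-close to the
identity. By Brouwer's theorem it covers all points of $Q$ at distance at least
$C\eps^2$ from $\partial Q$. Away from this boundary strip, iii) therefore also bounds
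the distance of the smooth net from the cyclidic one.
\item For a surface in $\R^3$ one has $M(f)=0$ only if the surface is part of a Dupin
cyclide, a sphere or a plane.
\end{enumerate}
\end{remarks}

\section{Optimality}

\subsection{The distance from the submanifold}

Up to a shift and a factor, $b$ is the third Bernoulli polynomial, which is known to
be extremal among cubic cardinal monosplines \cite{SZ}. The next theorem is a
geometric counterpart of this fact. It applies in particular to all parametrized
cyclidic nets of second order accuracy.

\begin{theorem}[Optimality of the constant]\label{thm:constant}
Let $f:Q\to\R^N$ be an orthogonal net with $m<N$, and let $K>0$. Let $y:Q\to\R^N$ be
continuous with $|y-f|\le K\eps^2$. Suppose that $y$ maps each segment that crosses a
cell in a coordinate direction homeomorphically onto a circular arc. Then for small
$\eps$
\[
\max_Q|w\circ y|\ge\bigl(M(f)-C\sqrt\eps\,\bigr)\,\eps^3,
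\]
where $C$ and the bound on $\eps$ depend only on $f$ and $K$.
\end{theorem}

\begin{proof}
Put $\omega=\eps^{-3}\,w\circ y$. We may assume that $|\omega|\le M(f)$.

\noindent\textbf{Derivatives of $w$.}
Along $f(Q)$ the gradient of $w_\nu$ is $t_\nu$. Differentiating along the $k$-th
coordinate line gives $d^2w(t_k,\cdot)=-\kappa_k\langle t_k,\cdot\rangle$. We
differentiate $d^2w(t_k,t_k)=-\kappa_k$ once more and use $\partial_kt_k\perp t_k$. At
points of $f(Q)$ we thus have
\begin{equation}\label{eq:dw}
dw(t_k)=0,\qquad d^2w(t_k,t_k^\perp)=0,\qquad d^3w(t_k,t_k,t_k)=-v_k/h_k^3 .
\end{equation}

\noindent\textbf{One arc.}
Consider a segment $p+\eps\theta\e_k$, $|\theta|\le\frac12$, that crosses a cell. Here
$h_k$, $t_k$ and $v_k$ are evaluated at $p$. We have
\[
y(p+\eps\theta\e_k)=f(p)+\eps\theta h_kt_k+O(\eps^2).
\]
The points with $\theta=0,\pm\frac12$ form a triangle with sides of order $\eps$ and area
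$O(\eps^3)$, so the arc has bounded curvature. Its diameter is $O(\eps)$. Hence its
length is $O(\eps)$, and its unit tangent is $t_k+O(\eps)$. If $\zeta$ is its arc length
parametrization with $\zeta(0)=y(p)$, then
\[
y(p+\eps\theta\e_k)=\zeta(\eps h_kr),\qquad r=\theta+O(\eps).
\]
On a circle, $\zeta''\perp\zeta'$ and $\zeta'''=-|\zeta''|^2\zeta'$. So \eqref{eq:dw}
gives
\[
(w\circ\zeta)'''=d^3w(\zeta',\zeta',\zeta')+3\,d^2w(\zeta',\zeta'')+dw(\zeta''')
=-v_k/h_k^3+O(\eps).
\]
Up to $O(\eps)$, the function $\eps^{-3}w(\zeta(\eps h_kr))$ is therefore a cubic
polynomial in $r$ with leading term $-v_kr^3/6$. Its coefficients are bounded, because
$\omega$ is bounded. So we may replace $r$ by $\theta$ and obtain
\[
\omega(p+\eps\theta\e_k)=b(\theta)v_k+S(\theta)+O(\eps),
\]
with a polynomial $S$ of degree at most two. Every such polynomial satisfies
$S(\theta)-S(-\theta)=2\theta\,(S(\frac12)-S(-\frac12))$. Hence
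\begin{multline}\label{eq:arc}
\omega(p+\eps\theta\e_k)-\omega(p-\eps\theta\e_k)\\
=2b(\theta)v_k
+2\theta\bigl(\omega(p+\tfrac\eps2\e_k)-\omega(p-\tfrac\eps2\e_k)\bigr)+O(\eps).
\end{multline}

\noindent\textbf{Averaging.}
Fix $u_0\in Q$ and a cube of $J^m$ cells that contains $u_0$, where
$J=\lfloor\eps^{-1/2}\rfloor$. For $\theta\in[-\frac12,\frac12]^m$ let
$\bar\omega(\theta)$ be the mean of $\omega(c+\eps\theta)$ over the centers $c$ of these
cells. Along a row of cells in direction $k$, the second term on the right of
\eqref{eq:arc} telescopes. So if $\theta'$ arises from $\theta$ by changing the sign of
$\theta_k$, then
\[
\bar\omega(\theta)-\bar\omega(\theta')=2b(\theta_k)v_k(u_0)+O(J^{-1}+J\eps).
\]
Changing the $m$ signs one after the other, we get
\[
2\max_Q|\omega|\ge|\bar\omega(\theta)-\bar\omega(-\theta)|
\ge2\Bigl|\sum_kb(\theta_k)v_k(u_0)\Bigr|-C\sqrt\eps .
\]
The claim follows from \eqref{eq:M}.
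\end{proof}

\subsection{The error at the vertices}

The \emph{Laplace invariants} of an orthogonal net are
\[
\lambda_{ij}=\partial_i\partial_j\log h_i-\beta_{ij}\beta_{ji},\qquad i\ne j .
\]
Consider a coordinate surface in the directions $i,j$. Let $\eta_i$ and $\eta_j$ be the
components of $\partial_i^2f/h_i^2$ and $\partial_j^2f/h_j^2$ normal to this surface. A
point of the surface is \emph{umbilic} if $\eta_i=\eta_j$.

We now allow unequal steps, so that the lower bound cannot be avoided by adjusting the
parametrization of the axes. A \emph{$(\Lambda,\eps)$-grid} is a product of $m$
partitions of $[0,1]$ with all steps in $[\eps/\Lambda,\Lambda\eps]$.

\begin{theorem}[Optimality of second order]\label{thm:vertices}
Let $f:Q\to\R^N$ be an orthogonal net. Suppose that $\lambda_{ij}(u_0)\ne0$ for some
$u_0\in Q$ and $i\ne j$, and that the coordinate surface in the directions $i,j$ is not
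umbilic at $u_0$. Then for every $\Lambda\ge1$ there is $c_0>0$ such that, for small
$\eps$, every circular net $x$ on a $(\Lambda,\eps)$-grid satisfies
\[
\max|x-f|\ge c_0\,\eps^2,
\]
the maximum being taken over the grid.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of grids and circular nets with $\eps\to0$ and
$x-f=o(\eps^2)$. We may assume that $(i,j)=(1,2)$ and that $u_0$ is an interior point.
We restrict each net to a grid plane in the directions $1,2$ at distance $O(\eps)$ from
$u_0$.

\noindent\textbf{Lift to the paraboloid.}
The map $X=(f,|f|^2)$ into $\R^{N+1}$ satisfies
\begin{equation}\label{eq:laplace}
\partial_1\partial_2X=a_1\partial_1X+a_2\partial_2X,\qquad
a_1=\partial_2\log h_1,\quad a_2=\partial_1\log h_2 .
\end{equation}
We have $\lambda_{12}=\partial_1a_1-a_1a_2$ and $\lambda_{21}=\partial_2a_2-a_1a_2$.
Write $\equiv$ for equality modulo $\partial_1X$ and $\partial_2X$. Suppose that
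$\xi_1\partial_1^2X+\xi_2\partial_2^2X\equiv0$ at a point near $u_0$. The covector
$(-2f,1)$ gives $\xi_1h_1^2+\xi_2h_2^2=0$. The normal part of the first $N$ components
gives $\xi_1h_1^2\eta_1+\xi_2h_2^2\eta_2=0$. Since $\eta_1\ne\eta_2$, it follows that
$\xi_1=\xi_2=0$.

So there is a smooth covector field $\ell$, supported in a small neighborhood of $u_0$,
with
\[
\ell(\partial_1X)=\ell(\partial_2X)=\ell(\partial_2^2X)=0,\qquad
\lambda_{12}\,\ell(\partial_1^2X)\ge0,
\]
where the inequality is strict at $u_0$. We also choose smooth covector fields
$\ell_1,\ell_2$ dual to $\partial_1X,\partial_2X$.

\noindent\textbf{The defect of the smooth net.}
On a face with sides $\eps_1,\eps_2$, let $\delta_k$ be the difference quotient and
$\mu_k$ the mean of the two values in direction $k$. Put
\[
\nabla_1=\mu_2\delta_1,\qquad\nabla_2=\mu_1\delta_2,\qquad
\cL=\delta_1\delta_2-a_1\nabla_1-a_2\nabla_2 .
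\]
Smooth coefficients and derivatives are evaluated at the center of the face. Up to
$O(\eps^4)$,
\begin{align*}
\delta_1\delta_2X&=\partial_1\partial_2X
+\tfrac1{24}\bigl(\eps_1^2\,\partial_1^3\partial_2X
+\eps_2^2\,\partial_1\partial_2^3X\bigr),\\
\nabla_1X&=\partial_1X+\tfrac1{24}\eps_1^2\,\partial_1^3X
+\tfrac18\eps_2^2\,\partial_1\partial_2^2X .
\end{align*}
Differentiation of \eqref{eq:laplace} gives
\[
\partial_1^2\partial_2X\equiv a_1\partial_1^2X,\qquad
\partial_1^3\partial_2X\equiv a_1\partial_1^3X+(2\partial_1a_1+a_1a_2)\partial_1^2X .
\]
The same formulas hold with the indices interchanged. Hence
\[
\cL X\equiv\tfrac1{12}\bigl(\eps_1^2\lambda_{12}\,\partial_1^2X
+\eps_2^2\lambda_{21}\,\partial_2^2X\bigr)+O(\eps^4).
\]
For conjugate nets in $\R^3$ this planarity defect was computed in \cite{BT}. Summation
over all faces yields, with some $c_1>0$ and for small $\eps$,
\begin{equation}\label{eq:defect}
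\sum\eps_1\eps_2\,\ell(\cL X)\ge c_1\eps^2 .
\end{equation}

\noindent\textbf{Comparison with the circular net.}
Write $(x,|x|^2)=X+E$. Then $E=o(\eps^2)$, $\nabla_kE=o(\eps)$ and
$\delta_1\delta_2E=o(1)$. Concircular points have coplanar lifts, and the two vectors
$\nabla_k(X+E)=\partial_kX+o(\eps)$ are independent. So on each face there are numbers
$\alpha_1,\alpha_2$ with
\[
\cL(X+E)=\alpha_1\nabla_1(X+E)+\alpha_2\nabla_2(X+E).
\]
Applying $\ell_k$ and using $\cL X=O(\eps^2)$, we find
$\alpha_k=\ell_k(\delta_1\delta_2E)+o(\eps)=o(1)$. Applying $\ell$ and using
$\ell(\nabla_kX)=O(\eps^2)$, we then find
\begin{equation}\label{eq:compare}
\ell(\cL X)=-\ell(\cL E)
+\sum_{k=1}^2\ell_k(\delta_1\delta_2E)\,\ell(\nabla_kE)+o(\eps^2).
\end{equation}
In particular
\begin{equation}\label{eq:gain}
\ell(\delta_1\delta_2E)=o(\eps).
\end{equation}

We sum \eqref{eq:compare} with the weights $\eps_1\eps_2$. In the term $\ell(\cL E)$,
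summation by parts moves all differences onto smooth, compactly supported coefficients.
So this term contributes $o(\eps^2)$. Pointwise we only know that the quadratic terms are
$o(\eps)$, and we treat them as in compensated compactness \cite{Mu}. Put
$P=\delta_1E=o(\eps)$. The product rule
$\delta_2(P\otimes P)=\delta_2P\otimes\mu_2P+\mu_2P\otimes\delta_2P$ gives
\[
\ell_1(\delta_1\delta_2E)\,\ell(\nabla_1E)
=(\ell_1\otimes\ell)\bigl(\delta_2(P\otimes P)\bigr)
-\ell_1(\mu_2P)\,\ell(\delta_1\delta_2E).
\]
The first term on the right contributes $o(\eps^2)$ after summation by parts. The second
is $o(\eps^2)$ by \eqref{eq:gain}. The term with $k=2$ is treated in the same way. Thus
the left side of \eqref{eq:defect} is $o(\eps^2)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $f:Q\to\R^N$ be an orthogonal net. Suppose that for each pair of directions the
non-umbilic points of the coordinate surfaces are dense in $Q$. Then exactly one of the
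following holds.
\begin{enumerate}[i)]
\item All Laplace invariants vanish, and the restriction of $f$ to every product grid is
a circular net.
\item For small $\eps$, the infimum of $\max_{Q^\eps}|x-f|$ over all cyclidic nets $x$
lies between two positive multiples of $\eps^2$. The same is true for circular nets.
\end{enumerate}
\end{corollary}

\begin{proof}
If some Laplace invariant does not vanish identically, then Theorems~\ref{thm:main}
and~\ref{thm:vertices} give ii). Otherwise consider a coordinate surface, say in the
directions $1,2$. Since $\partial_1a_1=a_1a_2=\partial_2a_2$, there is a function $\chi>0$
on it with $\partial_2\log\chi=a_1$ and $\partial_1\log\chi=a_2$. By \eqref{eq:laplace},
$\partial_1\partial_2\bigl((1,X)/\chi\bigr)=0$. So the values of $X$ at the corners of any
coordinate rectangle are affinely dependent, and the values of $f$ are concircular.
\end{proof}

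\begin{remark}
In case i) the coordinate surfaces are the multi-circular nets studied in \cite{BPR}. An
example of case ii) is given by elliptic coordinates in $\R^3$. There
$h_i^2=\prod_{j\ne i}(u_i-u_j)/p(u_i)$ with a cubic polynomial $p$, so that
$\lambda_{ij}=\frac34(u_i-u_j)^{-2}\ne0$. Thus $\eps^2$ is the exact order for confocal
quadrics, and also for the curvature line net of a single triaxial ellipsoid.
\end{remark}

\appendix

\section{Adapted frames and the Lam\'e equations}\label{sec:lame}

The following facts are classical, see \cite{Da,BS}. Let $f$ be an orthogonal net, and
put $h_i=|\partial_if|$ and $t_i=\partial_if/h_i$. For $j\ne i$ the vector $\partial_it_j$
lies in $\vspan(t_i,t_j)$ and is orthogonal to $t_j$, so it is a multiple of $t_i$.

All shape operators of $f$ are diagonal in the basis $t_1,\dots,t_m$. By the Ricci equation
the normal bundle is flat, so over a box it has a parallel orthonormal frame
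$t_{m+1},\dots,t_N$. For $\nu>m$ the vector $\partial_it_\nu$ is tangential. It satisfies
$\langle\partial_it_\nu,t_j\rangle=-\langle t_\nu,\partial_it_j\rangle=0$ for $j\ne i$. This
proves \eqref{eq:frame}, and orthonormality gives
$\partial_it_i=-\sum_{\nu\ne i}\beta_{\nu i}t_\nu$.

The first two equations of \eqref{eq:lame} are the $t_j$-components of
$\partial_i\partial_jf=\partial_j\partial_if$ and
$\partial_i\partial_jt_\nu=\partial_j\partial_it_\nu$. For the third, write
$\beta_{ij}=\langle\partial_jt_i,t_j\rangle$ and
$\beta_{ji}=-\langle\partial_it_i,t_j\rangle$. Then
\[
\partial_i\beta_{ij}+\partial_j\beta_{ji}
=\langle\partial_jt_i,\partial_it_j\rangle-\langle\partial_it_i,\partial_jt_j\rangle
=-\sum_{\nu\ne i,j}\beta_{\nu i}\beta_{\nu j}.
\]

\end{document}
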